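\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Loo}{\mathcal{L}_{\omega_1\omega}}

\begin{document}

\title[A short proof of the metric L\'opez-Escobar theorem]{A short proof of the L\'opez-Escobar theorem for metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C75, 03E15; Secondary 03C66}
\keywords{Metric structures, infinitary logic, Baire property, Urysohn sphere}

\begin{abstract}
We give a short proof of a theorem of Coskey and Lupini: every invariant $[0,1]$-valued Borel function on the space of metric $\cL$-structures supported on the Urysohn sphere is given by a sentence of $\Loo$. The proof uses no Vaught transforms. It rests on the observation that the distance to an open set defined by formulas is again a formula, so that the textbook proof that Borel sets have the Baire property can be carried out inside the logic. The argument works for any separable complete support of diameter at most $1$, and it also yields the version of the theorem with parameters.
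\end{abstract}

\maketitle

\section{Background and statement of the theorem}\label{sec:background}

By a theorem of L\'opez-Escobar \cite{LE}, a Borel set of countable structures that is closed under isomorphism is the set of models of a single infinitary sentence. Ivanov and Majcher-Iwanow \cite{IM} asked for an analogue for metric structures, and Coskey and Lupini \cite{CL} proved one for structures supported on the Urysohn sphere $\mathbb{U}$. The purpose of this note is to give a simpler proof of their theorem.

We first recall the setting; see \cite{BBHU} for background. Let $\cL$ be a countable language of function and relation symbols, each with an arity and a modulus of uniform continuity. Let $Y$ be a nonempty separable complete metric space with $d\leq1$, for instance $\mathbb{U}$. We give $Y^k$ the maximum metric, which is $0$ when $k=0$. An $\cL$-structure supported on $Y$ interprets each function symbol by a map $Y^n\to Y$ and each relation symbol by a map $Y^n\to[0,1]$, respecting the given moduli. With the topology of pointwise convergence these structures form a Polish space $\Mod(\cL,Y)$. The Polish group $\Iso(Y)$ of isometries of $Y$ acts continuously on it, $gM$ being the structure for which $g\colon M\to gM$ is an isomorphism. The word \emph{invariant} refers to this action, or to the diagonal action on the product of $\Mod(\cL,Y)$ with a power of $Y$.

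The logic $\Loo$ is that of Ben Yaacov and Iovino \cite{BI}. Its formulas are built from atomic formulas by continuous connectives $[0,1]^n\to[0,1]$, by the quantifiers $\inf_x$ and $\sup_x$, and by countable infima and suprema. These last may be applied only to formulas that share a finite set of free variables and a modulus of continuity. Hence every formula $\phi$ defines a continuous function $\phi^M$ in every structure $M$. Moduli are computed variable by variable, and a quantifier leaves the modulus in the remaining variables unchanged \cite[Section~2.2]{BDNT}. A formula is \emph{$N$-Lipschitz} if it has the modulus $t\mapsto Nt$ for the maximum metric.

The main theorem of \cite{CL} is the case $Y=\mathbb{U}$ of the following.

\begin{theorem}\label{thm:main}
If $A\colon\Mod(\cL,Y)\to[0,1]$ is Borel and invariant, then there is an $\Loo$-sentence $\phi$ with $\phi^M=A(M)$ for all $M\in\Mod(\cL,Y)$.
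\end{theorem}

A few more lines give a version with free variables.

\begin{theorem}\label{thm:free}
Let $k\geq0$ and $N\geq1$. If $F\colon\Mod(\cL,Y)\times Y^k\to[0,1]$ is Borel and invariant, and each $F(M,\cdot)$ is $N$-Lipschitz, then there is an $N$-Lipschitz $\Loo$-formula $\phi$ with $\phi^M(u)=F(M,u)$ for all $M$ and $u$.
\end{theorem}

The earlier proofs known to us follow Vaught \cite{V}. They attach real-valued category transforms to each Borel function and show by induction that all these transforms are formulas. Coskey and Lupini take the transforms over $\Iso(\mathbb{U})$. This requires a perturbation lemma for $\mathbb{U}$, a lemma on generating the Borel functions, and separate computations for quantifier-free formulas, negations, linear combinations and suprema. The closest work to ours is the independent proof of Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT}, for a space of codes of arbitrary separable structures. They take the transforms over dense sequences in the structure, and reach all Borel functions from basic ones through approximation and pointwise limits. The freedom to choose $Y$ in Theorem~\ref{thm:main} can be obtained from their result, and we do not claim it as new. Vaught transforms are also the tool in Chen's version for \'etale structures \cite{Chen}, which is phrased in terms of fiberwise Baire category, and in the recent metric-free version of Aubone, Due\~nez and Iovino \cite{ADI}.

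We keep Vaught's idea of using Baire category, and the idea from \cite{BDNT} of applying it to dense sequences. What we change is the statement proved by induction: it says only that a \emph{set} agrees, up to a meager set in each structure, with an open set defined by formulas. The base case and countable unions are then immediate, and complements are handled by a single formula, which also produces the final sentence. There are no transforms to compute and no approximation arguments. Theorems~\ref{thm:main} and~\ref{thm:free} need just two classical results:
\begin{itemize}
\item (Baire \cite[8.4]{K}) A nonempty open subset of a Polish space is not meager.
\item (Luzin \cite[14.7]{K}) If $P$ and $Q$ are disjoint analytic subsets of a Polish space, then some Borel set contains $P$ and is disjoint from $Q$.
\end{itemize}

In Section~\ref{sec:consequences} we recover the other forms of the theorem stated in \cite{CL}; nothing there is used later. In Section~\ref{sec:open} we introduce definably open sets and reduce Theorem~\ref{thm:main} to a statement about them. In Section~\ref{sec:proof} we prove that statement, and then Theorem~\ref{thm:free}.

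\section{Consequences of the theorem}\label{sec:consequences}

Applying Theorem~\ref{thm:main} to an indicator function gives \cite[Corollary~1.2]{CL}, the form used there for Scott sentences and for Polish group actions.

\begin{corollary}
Every invariant Borel subset of $\Mod(\cL,Y)$ has the form $\{M:\phi^M=0\}$ for an $\Loo$-sentence $\phi$ that takes only the values $0$ and $1$ on $\Mod(\cL,Y)$.
\end{corollary}

Coskey and Lupini derive their main theorem from a stronger one, \cite[Theorem~3.2]{CL}, which says that the Vaught transforms of an arbitrary Borel function are formulas. For us this is a consequence. For $H\colon\Iso(Y)\to[0,1]$, let $\sup^*_gH(g)$ be the least $r$ such that $\{g:H(g)>r\}$ is meager.

\begin{corollary}
Let $A\colon\Mod(\cL,Y)\to[0,1]$ be Borel, let $k,N\in\omega$, and let $p\in Y^k$. Then
\[
F(M,u)=\sup\nolimits^*_{g}\,\max\{0,\ A(gM)-Nd(g^{-1}p,u)\}
\]
is defined on $\Mod(\cL,Y)\times Y^k$ by an $N$-Lipschitz $\Loo$-formula.
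\end{corollary}

\begin{proof}
The Montgomery--Novikov theorem \cite[16.1]{K} says that if $P$ is a Borel subset of a product of two Polish spaces, then $\{z:P_z\text{ is nonmeager}\}$ is Borel. So each set $\{F>r\}$ is Borel. Each $F(M,\cdot)$ is $N$-Lipschitz, since $|\sup^*H-\sup^*H'|\leq\sup|H-H'|$. Replacing $(M,u)$ by $(hM,hu)$ has the same effect as replacing $g$ by $gh$, and right translations preserve meagerness, so $F$ is invariant. If $N\geq1$, apply Theorem~\ref{thm:free}. If $N=0$, then $F$ does not depend on $u$ and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Definably open sets and a strengthening of the theorem}\label{sec:open}

Give $Y^\omega$ the product topology and put $X=\Mod(\cL,Y)\times Y^\omega$. For $B\subset X$ let $B_M=\{a\in Y^\omega:(M,a)\in B\}$. We write $a_{|k}$ for $(a_0,\dots,a_{k-1})$. Infima are taken in $[0,1]$, so that $\inf\varnothing=1$.

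We regard $a\in Y^\omega$ as an assignment of values to the variables $x_0,x_1,\dots$. A formula $\phi$ whose free variables are among these determines the set
\[
[\phi]=\{(M,a)\in X:\phi^M(a)>0\}.
\]
Call $O\subset X$ \emph{definably open} if $O=\bigcup_{n\in\omega}[\phi_n]$ for some $\Loo$-formulas $\phi_n$. Each section $O_M$ is then open. The $\phi_n$ need not share a modulus or a finite set of free variables. Passing to the distance restores both.

\begin{lemma}\label{lem:distance}
For each definably open $O$ and each $k\geq0$ there is a $1$-Lipschitz $\Loo$-formula $\delta_{O,k}(x_0,\dots,x_{k-1})$ such that, for all $M\in\Mod(\cL,Y)$ and $u\in Y^k$,
\[
\delta_{O,k}^M(u)=\inf\{d(u,b_{|k}):b\in O_M\}.
\]
In particular, the sentence $\delta_{O,0}$ has value $0$ in $M$ if $O_M\neq\varnothing$, and value $1$ otherwise.
\end{lemma}

\begin{proof}
Write $O=\bigcup_n[\phi_n]$, where $\phi_n=\phi_n(x_0,\dots,x_{l_n})$ and $l_n\geq k$. With $\bar x=(x_0,\dots,x_{k-1})$ and new variables $y_i$, put
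\[
\delta_{O,k}(\bar x)=\inf_{n,m\in\omega}\ \inf_{y_0,\dots,y_{l_n}}\max\{d(\bar x,\bar y_{|k}),\ 1-m\,\phi_n(\bar y)\}.
\]
For fixed $n$ and $m$, the maximum takes values in $[0,1]$ and involves $\bar x$ only through $d(\bar x,\bar y_{|k})$, so quantifying out $\bar y$ gives a $1$-Lipschitz formula. The countable infimum is therefore permitted, and is $1$-Lipschitz.

To compute its value, take the infimum over $m$ first. For $b\in Y^\omega$,
\[
\inf_m\max\{d(u,b_{|k}),\ 1-m\,\phi_n^M(b)\}=
\begin{cases}
d(u,b_{|k})&\text{if }\phi_n^M(b)>0,\\
1&\text{if }\phi_n^M(b)=0.
\end{cases}
\]
Now take the infimum over $n$ and $b$.
\end{proof}

Expressing a distance as a penalized infimum is a standard device; see \cite[Proposition~9.19]{BBHU}. Eagle \cite[Section~2]{E} uses a very similar expression for the distance to the zero set of a formula. His has a supremum over $m$ inside the quantifier, and belongs to a larger logic that allows discontinuous formulas. For an open set one has an infimum over $m$ instead, and this can be moved outside the quantifier.

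Let $\cB$ be the family of sets $B\subset X$ for which there is a definably open $O$ such that
\[
B_M\mathbin{\triangle}O_M\text{ is meager in }Y^\omega\text{ for every }M\in\Mod(\cL,Y).
\]
We call such an $O$ a \emph{witness} for $B$. The strengthening of Theorem~\ref{thm:main} is the following definable form of the Baire property.

\begin{theorem}\label{thm:baire}
Every invariant Borel subset of $X$ belongs to $\cB$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:baire}]
For each rational $q\in[0,1]$, let $O(q)$ be a witness for $\{(M,a):A(M)<q\}$. The open set $O(q)_M$ is comeager if $A(M)<q$ and meager otherwise. By Baire's theorem it is nonempty exactly when $A(M)<q$. Hence the sentence
\[
\phi=\inf_{q}\max\{q,\ \delta_{O(q),0}\}
\]
satisfies $\phi^M=\inf\{q\in\mathbb{Q}\cap[0,1]:A(M)<q\}=A(M)$.
\end{proof}

\section{The proof}\label{sec:proof}

We prove Theorem~\ref{thm:baire} in two steps, each modeled on a classical argument. The first follows the usual proof that the sets with the Baire property form a $\sigma$-algebra \cite[8.22]{K}. The second uses Luzin separation as in Blackwell's theorem \cite[14.16]{K}.

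\subsection{Unions and complements}

\begin{lemma}\label{lem:algebra}
The family $\cB$ is a $\sigma$-algebra containing every set $[\phi]$.
\end{lemma}

\begin{proof}
The set $[\phi]$ is its own witness, and a countable union of witnesses is a witness for the union. Suppose that $O$ is a witness for $B$, and let
\[
O'=\bigcup_{k\in\omega}[\delta_{O,k}].
\]
By the definition of the product topology, $a$ lies in the closure $\overline{O_M}$ if and only if $\delta^M_{O,k}(a_{|k})=0$ for all $k$. Thus $O'_M=Y^\omega\smallsetminus\overline{O_M}$. This differs from $Y^\omega\smallsetminus O_M$ by the boundary of the open set $O_M$, which is nowhere dense. So $O'$ is a witness for $X\smallsetminus B$.
\end{proof}

\subsection{Invariant sets}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
List the atomic formulas in the variables $x_0,x_1,\dots$ as $(\alpha_n)_{n\in\omega}$, and define
\[
\pi\colon X\to[0,1]^\omega,\qquad\pi(M,a)=(\alpha_n^M(a))_{n\in\omega}.
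\]
This map is continuous, because all interpretations of a given symbol obey the same modulus. The sets $\{t:t_n>r\}$, for $n\in\omega$ and $r\in[0,1]$, generate the Borel sets of $[0,1]^\omega$, and their preimages are the sets $[\max\{0,\alpha_n-r\}]$. By Lemma~\ref{lem:algebra}, $\pi^{-1}(C)\in\cB$ for every Borel $C\subset[0,1]^\omega$.

Let $D\subset Y^\omega$ be the set of sequences with dense range, and put $X'=\Mod(\cL,Y)\times D$. The set $D$ is a comeager $G_\delta$: it is the intersection of the dense open sets $\{a:\exists i\ a_i\in V\}$, where $V$ ranges over a countable base of nonempty open subsets of $Y$.

Points of $X'$ with the same image under $\pi$ lie in the same orbit. Indeed, if $a,a'\in D$ and $\pi(M,a)=\pi(M',a')$, then $a_i\mapsto a'_i$ is an isometry between dense subsets of $Y$, so it extends to some $g\in\Iso(Y)$. As a map from $M$ to $M'$, $g$ preserves the atomic formulas $R(\bar x)$ and $d(f(\bar x),y)$ on a dense set of tuples, and hence everywhere. Thus $(gM,ga)=(M',a')$.

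Now let $B\subset X$ be Borel and invariant. The sets $\pi(X'\cap B)$ and $\pi(X'\smallsetminus B)$ are analytic, being continuous images of Borel sets, and they are disjoint by the previous paragraph. By Luzin's theorem some Borel set $C$ contains the first and is disjoint from the second. Then $B$ and $\pi^{-1}(C)$ agree on $X'$. Since $D$ is comeager, any witness for $\pi^{-1}(C)$ is a witness for $B$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Free variables}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For each rational $q\in[0,1]$, Theorem~\ref{thm:baire} gives a witness $O(q)$ for $B(q)=\{(M,a):F(M,a_{|k})<q\}$. The sets $B(q)_M$ and $O(q)_M$ are open and differ by a meager set, so by Baire's theorem they have the same closure. Lemma~\ref{lem:distance} therefore gives
\[
\delta^M_{O(q),k}(u)=\inf\{d(u,v):v\in Y^k,\ F(M,v)<q\}.
\]
The formulas $\psi_q=\min\{1,\ q+N\delta_{O(q),k}\}$ are $N$-Lipschitz, so $\phi=\inf_q\psi_q$ is an $N$-Lipschitz formula. If $F(M,u)<q$ then $\psi_q^M(u)=q$, and hence $\phi^M(u)\leq F(M,u)$. For the reverse inequality, fix $q$. Every $v$ with $F(M,v)<q$ satisfies $F(M,u)\leq q+Nd(u,v)$, and if there is no such $v$ then $\psi_q^M(u)=1$. In either case $F(M,u)\leq\psi_q^M(u)$.
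\end{proof}

\end{document}
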